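\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Involutions and Duality for\\ Nonlinear Simply Laced Groups}
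\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the duality theorem of Adams and Trapa \cite{AT} for two-fold covers of simply laced real reductive groups.

The irreducible representations in a block and their standard representations are two bases of one lattice. For linear groups Vogan \cite{V4} showed that the matrix relating them is, up to signs, the inverse transpose of the corresponding matrix for a block of another group. This symmetry underlies the local Langlands correspondence of \cite{ABV}, so it is natural to look for it in nonlinear groups. Renard and Trapa found it for the metaplectic group and in type $A$ \cite{RT1,RT2}, and Crofts for certain groups of type $B$ \cite{Cr}. In the simply laced case the result is as follows; the terms are defined in Sections \ref{s:notation} and \ref{s:parameters}.

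\begin{theorem}[{\cite[Theorem 1.1]{AT}}]\label{t:main}
Let $\tG$ be an admissible two-fold cover of a simply laced real reductive linear group $G$. Every block $\cB$ of genuine representations of $\tG$ with regular infinitesimal character is dual to a block $\cB'$ of genuine representations of an admissible two-fold cover $\tG'$ of a real reductive linear group $G'$.
\end{theorem}

The proof in \cite{AT}, the only one we know, has three stages. The block is parametrized using iterated Cayley transforms and cross stabilizers. Two modules for the extended Hecke algebra of \cite{RT2} are then compared. Finally the dual block is found by descending to a linear group through the lifting theory of \cite{AH}, applying \cite{V4} and \cite{ABV}, and lifting back. We replace these stages with three observations.

\begin{enumerate}
\item An element of $\cB$ is determined by the involution $\theta$ that it induces on a Cartan subalgebra (Proposition \ref{p:rigid}). The reason is that every parameter can be moved up to the open orbit on the flag variety, and there is only one open orbit. The duality is $\theta\mapsto-\theta$.
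\item Compatibility with the Kazhdan--Lusztig involutions also needs checking only at the open orbit (Lemmas \ref{l:generate} and \ref{l:clean}).
\item Genuineness imposes a parity condition on $\theta$ which is unchanged by $\theta\mapsto-\theta$. The same condition lets $-\theta$ lift to a Cartan involution, and this produces $G'$ (Section \ref{s:dualgroup}).
\end{enumerate}

We quote only general theory: Beilinson--Bernstein localization, the formalism of weights, the lattice construction of a simply laced Lie algebra, and the existence of nonlinear covers. No result of \cite{AT}, \cite{AH} or \cite{V4} is used, and the part of the algorithm of \cite{RT2} that we need is derived from calculations on $\mathbb P^1$.

Several ingredients come from earlier work, although we include their proofs. Lemma \ref{l:exp} is in \cite[Section 6]{AT}, Lemma \ref{l:split} is a case of \cite[Proposition 4.7]{AH}, and the parity rule in Lemma \ref{l:parity} goes back to \cite{RT2}. Proposition \ref{p:rigid} sharpens the fact, noted in \cite{AT}, that a block injects into the set of orbits. The relations of Proposition \ref{p:relations} are, in another normalization, those of Lusztig--Vogan \cite{LV} and Renard--Trapa; see also \cite{HMSW2} and, for linear groups with general monodromy, \cite{Da}. Negating the involution and transposing the Hecke module are Vogan's ideas \cite{V4}, and are used in all the papers on nonlinear duality above.

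\section{Notation and structure theory}\label{s:notation}

Throughout, $G$ is a \emph{real reductive linear group}: it lies in Harish-Chandra's class, admits a faithful finite-dimensional representation, and its Cartan subgroups are abelian. Its root system $\Delta$ is simply laced. We identify roots with coroots, so that $(\alpha,\alpha)=2$, and write $Q$ for the lattice they span.

The group $\tG$ is a central extension of $G$ by $\{\pm1\}$. A tilde denotes inverse image, $\exp$ is the exponential map of $\tG$, and a representation is \emph{genuine} if $-1$ acts by $-1$. Let $\sigma$ be a Cartan involution, $K$ the complexification of the corresponding maximal compact subgroup of $\tG$, and $Z=Z(\tG)\cap K$.

Cartan subgroups $H=TA$ are taken to be $\sigma$-stable, with compact part $T$. The involution induced by $\sigma$ on the roots is written $\theta$. We assume that $\tG$ is \emph{admissible}: over the subgroup $\SL(2,\R)$ attached to any real or noncompact imaginary root, it is the nonlinear double cover.

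\begin{lemma}\label{l:lattice}
For any involution $\theta$ of $\Delta$, the lattice $Q^\theta$ is generated by the imaginary roots and the vectors $\alpha+\theta\alpha$, $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Choose positive roots by ordering first with a generic vector in the $-1$ eigenspace. The lattice $Q_i$ spanned by the imaginary roots is then generated by simple roots, and the other simple roots form a basis of $Q/Q_i$. The involution $-\theta$ preserves the cone on this basis, so it permutes the basis. Hence $(Q/Q_i)^\theta$ is generated by the images of the $\alpha+\theta\alpha$.
\end{proof}

Given $H$, put $\kappa(\beta)=\exp(2\pi i\beta)$ for $\beta\in Q^\theta$. Since $G$ is linear, $\kappa$ is a homomorphism to $\{\pm1\}$.

\begin{lemma}\label{l:exp}
An imaginary root $\alpha$ is compact if and only if $\kappa(\alpha)=1$. For every root, $\kappa(\alpha+\theta\alpha)=(-1)^{(\alpha,\theta\alpha)}$.
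\end{lemma}

\begin{proof}
The first claim holds because $\mathrm{SU}(2)$ is simply connected and $\tG$ is admissible. The second is trivial if $\theta\alpha=\pm\alpha$. If $(\alpha,\theta\alpha)=0$, it follows because $\pm\alpha,\pm\theta\alpha$ are the roots of a subgroup covered by the simply connected group $\SL(2,\C)$. If $(\alpha,\theta\alpha)=-1$, then $\alpha+\theta\alpha$ is an imaginary root, and it is noncompact since $\sigma$ negates $[X_\alpha,\sigma X_\alpha]$. If $(\alpha,\theta\alpha)=1$, then $\beta=\alpha-\theta\alpha$ is a real root. The Cayley transform by $\beta$ fixes $\alpha+\theta\alpha$, and turns $\alpha$ and $\theta\alpha$ into imaginary roots with noncompact difference. Exactly one of the two is then noncompact.
\end{proof}

\begin{lemma}\label{l:split}
If $H$ is maximally split, an irreducible genuine representation of $\tT$ is determined by its differential and by the action of $Z$.
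\end{lemma}

\begin{proof}
Commutators in $\tT$ lie in $\{\pm1\}$. So the identity component $\tT^0$ is central, a noncentral $t$ is conjugate to $-t$, and genuine characters vanish off the center. It suffices to show that every central $t$ lies in $Z\tT^0$.

For a real root $\alpha$, the element $z_\alpha=\exp\pi(X_\alpha-X_{-\alpha})$ of $\tT$ has order four, and $t$ would invert it if $\alpha(t)=-1$. So all real roots are trivial on $t$, as are all $\alpha-\theta\alpha$. By Lemma \ref{l:lattice} for $-\theta$, all of $Q^{-\theta}$ is trivial on $t$, which means that $\Ad(t)\in\Ad(T^0)$. We may therefore assume $\Ad(t)=1$. Then $t$ commutes with $\tG^0$ and $\tT$, and these generate $\tG$ because $H$ is maximally split.
\end{proof}

\section{Parameters and the definition of duality}\label{s:parameters}

Fix a Cartan subalgebra $\h$ of $\g=\mathrm{Lie}(G)_\C$, a regular $\lambda\in\h^*$, and a genuine character $\chi$ of $Z$. We consider modules with infinitesimal character $\lambda$ on which $Z$ acts by $\chi$. Call a root \emph{even} if $\lambda(\alpha)\in\Z$ and \emph{odd} if $\lambda(\alpha)\in\frac12+\Z$. The even and odd roots together form a root system $R$.

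A \emph{chamber} is a positive system $C\subset\Delta$ containing every even root with $\lambda(\alpha)>0$. Any two chambers are joined by steps $C\to s_\alpha C$ with $\alpha$ simple and not even. Fix a chamber $C_0$ for which $\mathrm{Re}\,\lambda$ is dominant.

We recall the localization theory \cite{BB1,HMSW1,V3}. A chamber $C$ identifies $\h$ with the abstract Cartan subalgebra, and so defines a sheaf $\cD_C$ of differential operators on the flag variety $X$, with twist $\lambda-\rho_C$. Global sections identify coherent $K$-equivariant $\cD_C$-modules with Harish-Chandra modules of infinitesimal character $\lambda$. These $\cD_C$-modules are regular holonomic, and we treat them as twisted perverse sheaves. All local systems below are twisted.

A \emph{parameter} for $C$ is a pair $\gamma=(O,\tau)$, where $j:O\hookrightarrow X$ is a $K$-orbit and $\tau$ is an irreducible equivariant local system on $O$. Some Borel subalgebra in $O$ contains the Lie algebra of a Cartan subgroup $TA$. By means of $C$, the involution of this Cartan subgroup becomes an involution $\theta$ of $\h$, which depends only on $O$ and $C$. The local system $\tau$ amounts to an irreducible representation of $\tT$ with differential $\lambda-\rho_C$ on which $Z$ acts by $\chi$. Let $\cP_C(\theta)$ be the set of parameters with involution $\theta$.

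The standard module $S_C(\gamma)=j_!\tau$ has a unique irreducible quotient $L_C(\gamma)$, and each irreducible module arises once in this way. The other composition factors are supported on the boundary of $O$, and $j_*\tau$ has the same composition factors as $j_!\tau$. For $C=C_0$ they are those of the standard representation in the Langlands classification. Define $m$ and $M=m^{-1}$ by
\[
[S_{C_0}(\delta)]=\sum_\gamma m(\gamma,\delta)[L_{C_0}(\gamma)].
\]
\emph{Blocks} are the classes of the equivalence relation on irreducible modules generated by nonvanishing of $\mathrm{Ext}^1$.

\begin{definition}
Blocks $\cB$ and $\cB'$ are \emph{dual} if there are a bijection $\gamma\mapsto\gamma'$ of their parameters and signs $\eps(\gamma)$ such that
\[
M'(\delta',\gamma')=\eps(\gamma)\eps(\delta)\,m(\gamma,\delta).
\]
\end{definition}

The product $\eps(\gamma)\eps(\delta)$ is the parity function of \cite{AT}. The next fact is standard (compare \cite[Section 9.2]{V1}).

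\begin{lemma}\label{l:blocks}
The blocks form the finest partition for which $m$, or equivalently $M$, is block diagonal.
\end{lemma}

\begin{proof}
A standard module is indecomposable, so it lies in one block. Conversely, let $V$ be a nonsplit extension of $L_{C_0}(\gamma)$ by $L_{C_0}(\delta)$ with $\gamma\ne\delta$. Then $V$ has infinitesimal character $\lambda$, so it localizes. One of the two orbits is open in its support, and $V$ is semisimple there. Adjunction gives either a surjection $j_!\tau_\gamma\to V$ or an injection $V\to j_*\tau_\delta$. So $m(\delta,\gamma)$ or $m(\gamma,\delta)$ is nonzero.
\end{proof}

\begin{lemma}\label{l:parity}
Suppose an orbit with involution $\theta$ carries a genuine parameter. Then its compact imaginary roots are even, its noncompact imaginary roots are odd, and
\begin{equation}\label{e:parity}
e^{2\pi i\lambda(\alpha+\theta\alpha)}=(-1)^{(\alpha,\theta\alpha)}\qquad(\alpha\in\Delta).
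\end{equation}
In particular $\theta R=R$.
\end{lemma}

\begin{proof}
Since $\tau$ is genuine and $\rho_C$ is integral, $e^{2\pi i\lambda(\beta)}=\kappa(\beta)$ for $\beta\in Q^\theta$. Apply Lemma \ref{l:exp}.
\end{proof}

\section{Cross action and Cayley transforms}

Let $\alpha$ be simple for $C$, let $s=s_\alpha$, and let $p:X\to X_\alpha$ be the associated $\mathbb P^1$-bundle. Let $Y$ be the inverse image of a $K$-orbit in $X_\alpha$, and $F$ a fibre in $Y$ with stabilizer $K_F$. Equivariant modules on $Y$ are the same as $K_F$-equivariant modules on $F$. There are three well-known possibilities \cite{LV,V3}.
\begin{enumerate}
\item[(i)] $K_F$ is transitive on $F$, and $\alpha$ is compact imaginary.
\item[(ii)] The orbits are a point $0$ and its complement, with involutions $\theta$ and $s\theta s$. The root $\alpha$ is complex and $\theta\alpha\in C$.
\item[(iii)] The orbits of $K_F^0$ are two poles $0,\infty$ and their complement $\C^\times$. At the poles the involution is $\theta$ and $\alpha$ is noncompact imaginary. On $\C^\times$ the involution is $s\theta$ and $\alpha$ is real.
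\end{enumerate}

If $\alpha$ is even, the twist is trivial along the fibres and we have the functor $\Phi=p^*p_*[1]$. (Strictly, one tensors with a line bundle, applies this functor, and tensors back. The line bundle is equivariant for a finite central extension of $K$, and the two twists cancel.)

If $\alpha$ is not even, $sC$ is a chamber. The intertwining functor $I$ is then an equivalence from $\cD_C$-modules to $\cD_{sC}$-modules which commutes with global sections, and its inverse is the intertwining functor in the other direction \cite{BB2,HMSW2}. It is the integral transform along the fibres of $p$ whose kernel is a rank one local system on the complement of the diagonal. This kernel has nontrivial monodromy around the diagonal, so the $!$ and $*$ versions of $I$ agree.

Both $\Phi$ and $I$ commute with extension by zero from $Y$. For $x\in F$ let $E_x$ be the unique irreducible local system on $F\setminus\{x\}$, and $\C_x$ the skyscraper at $x$. If $\alpha$ is even, $E_x$ extends across $x$. Otherwise it does not, its extension by zero is irreducible, and the description of the kernel shows that $I$ interchanges $\C_x$ and $E_x$.

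\begin{lemma}\label{l:moves}
\begin{enumerate}
\item[(a)] Suppose $\alpha$ is not even, and is either complex for $\theta$ or outside $R$. Then $I$ gives a bijection $\cP_C(\theta)\to\cP_{sC}(\theta)$ which matches standard modules. If $\alpha$ is complex, the orbit dimension goes up by one when $\theta\alpha\in C$, and down by one otherwise.
\item[(b)] Put $\theta^+=s\theta s$ if $\alpha$ is even and complex with $\theta\alpha\in C$, and $\theta^+=s\theta$ if $\alpha$ is odd and imaginary. There is a bijection $\gamma\mapsto\gamma^+$ from $\cP_C(\theta)$ to $\cP_C(\theta^+)$ raising the orbit dimension by one. On $Y$ there is an exact sequence
\[
0\to S_C(\gamma)\to S_C(\gamma^+)\to L_C(\gamma^+)\to0 .
\]
\item[(c)] In the odd case of (b), $I$ takes $L_C(\gamma^+)|_Y$ to the standard module of a parameter in $\cP_{sC}(\theta)$, supported at the poles of $Y$.
\end{enumerate}
\end{lemma}

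\begin{proof}
(a) In case (ii) the standard modules on $F$ are multiples of $\C_0$ or of $E_0$. They are irreducible as equivariant modules, and $I$ interchanges the two kinds. Changing the orbit conjugates the involution by $s$, and changing $C$ to $sC$ conjugates it back. If $\alpha\notin R$ is not complex, Lemma \ref{l:parity} shows that parameters occur only in case (iii), and not at the poles. So again the standard modules on $Y$ are the irreducible ones, and $I$ matches them. Here $s$ commutes with $\theta$.

(b) On a curve, the kernel of $j_!\tau\to j_{!*}\tau$ is the space of monodromy invariants at the punctures. So it suffices to show that taking invariants is an equivalence from equivariant local systems on the open orbit of $F$ to those on its complement. In the even case both categories consist of restrictions of local systems on $F$.

In the odd case let $K_\alpha=\exp(\C\alpha)\subset K_F$. It acts transitively on $\C^\times$, with stabilizer generated by $\exp(\pi i\alpha)$. This element has order four, so $\C^\times$ carries exactly two genuine irreducible $K_\alpha$-equivariant local systems. Both $E_0$ and $E_\infty$ are genuine and $K_\alpha$-equivariant, because the weight at the remaining pole is $\pm(\lambda-\rho_C)(\alpha)\in\frac12+\Z$. They are distinct on $\C^\times$, since neither extends to $F$. Thus a genuine $K_F$-equivariant local system on $\C^\times$ is canonically the sum of a multiple of $E_\infty$, determined by its fibre at $0$, and a multiple of $E_0$, determined by its fibre at $\infty$. These two fibres are its invariants, which gives the equivalence.

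(c) If we forget equivariance, $L_C(\gamma^+)|_F$ is a sum of copies of $E_0$ and $E_\infty$. Its transform is therefore supported at the poles, and it is irreducible.
\end{proof}

Call a simple root $\alpha$ of $C$ an \emph{ascent} for $\theta$ if $\theta\alpha\in C$ and $\alpha$ is complex or odd. An orbit $O$ which carries a parameter and has no ascent is open. Indeed, by Lemma \ref{l:parity} and (i)--(iii), $O$ is then open in $p^{-1}p(O)$ for every simple root, and this forces $\overline O=X$.

\begin{proposition}\label{p:rigid}
The set $\cP_C(\theta)$ has at most one element. The set $\cJ$ of involutions for which it is nonempty does not depend on $C$.
\end{proposition}

\begin{proof}
Take two elements of $\cP_C(\theta)$. If $\theta$ has an ascent, Lemma \ref{l:moves}(a) or (b) sends them injectively to two parameters on larger orbits, again with a common chamber and a common involution. Repeating this, we may assume there is no ascent. Both parameters then lie on the open orbit, whose Cartan subgroup is maximally split, and they coincide by Lemma \ref{l:split}. The second claim follows from Lemma \ref{l:moves}, one wall at a time.
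\end{proof}

From now on we write $O_C(\theta)$, $S_C(\theta)$ and $L_C(\theta)$ for $\theta\in\cJ$. Consider the equivalence relation on involutions generated by
\begin{equation}\label{e:class}
\theta\sim s_\alpha\theta s_\alpha\quad(\alpha\text{ even}),\qquad
\theta\sim s_\alpha\theta\quad(\alpha\text{ odd},\ \theta\alpha=\pm\alpha).
\end{equation}
Each simple root of the system of positive even roots is simple in some chamber. So by Lemma \ref{l:moves}(b), $\cJ$ is stable under conjugation by the Weyl group of the even roots. Each odd root is conjugate under this group to a simple root of some chamber, and Lemma \ref{l:moves}(b) applies again. Hence $\cJ$ is a union of classes. Since $\theta R=R$, a class lies in a single coset $W(R)\theta$, and its members are determined by their restrictions to $R$.

\section{Weights}

We begin with the usual reduction to a Levi subgroup (compare \cite{SV}).

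\begin{lemma}\label{l:rational}
The roots with $\lambda(\alpha)\in\Q$ are those of a real Levi subgroup $G_1$ of $G$. Each genuine block of $\tG$ with infinitesimal character $\lambda$ is identified with a genuine block of $\wt{G_1}$ having the same matrix $m$, the same involutions, and the same values of $\lambda$ on these roots.
\end{lemma}

\begin{proof}
Choose a $\Q$-linear map $\C\to\Q$ which kills $\Q$ but none of the irrational numbers $\lambda(\alpha)$. Its composite $\nu$ with $\lambda|_Q$ vanishes on a Levi subsystem $\Delta_1\supset R$. Let $C$ consist of $C_0\cap\Delta_1$ and the roots with $\nu(\alpha)>0$. We reach $C$ from $C_0$ through walls outside $R$, so by Lemma \ref{l:moves}(a) the two chambers have the same standard modules.

By \eqref{e:parity}, $\theta\nu=-\nu$ for every genuine parameter. Project $X$ to the variety of parabolic subalgebras of type $\Delta_1$. An orbit carrying a parameter for $C$ then maps to parabolics which are opposite to their images under $\sigma$. These form the open $K$-orbit, which contains the complexified Lie algebra of a real parabolic subgroup $G_1N$. So no nonzero genuine module is supported outside the inverse image of the open orbit. Restriction to the fibre, which is the flag variety of $G_1$, is therefore an equivalence of categories. It preserves standard modules and involutions, and it shifts $\lambda$ by $\rho(\mathfrak n)$, which vanishes on $\Delta_1$.
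\end{proof}

The group $G_1$ is again real reductive linear, and $\wt{G_1}$ is admissible. We may thus assume that $\lambda$ is rational on $Q$. All our local systems then have finite monodromy, and we can use mixed Hodge modules \cite{Sa}, in the twisted equivariant form with complex coefficients (\cite[Section 2 and Appendix]{DV}; see also \cite{BB3}). We need these properties.
\begin{itemize}
\item Each $\tau$, and each irreducible module, underlies a pure object, unique up to tensoring with a one-dimensional Hodge structure.
\item Mixed objects have weight filtrations with semisimple graded pieces.
\item Smooth pullback preserves weights, $f_!$ does not raise them, and $f_*$ does not lower them. Projective direct images of pure objects satisfy the hard Lefschetz theorem.
\end{itemize}

Let $\cM$ be the free $\Z[v,v^{-1}]$-module on the irreducible modules. The \emph{bar involution} fixes this basis and sends $v$ to $v^{-1}$. A mixed complex has a class in $\cM$, in which a simple object $L$ of weight $-k$ counts as $v^kL$ and a shift counts as $-1$. Give $\tau$ weight zero as a Hodge module, and write $S_C(\theta)$ also for the class of $j_!\tau$. Since $j_!\tau$ has weights at most zero and a unique irreducible quotient,
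\begin{equation}\label{e:triangular}
S_C(\theta)\in L_C(\theta)+\sum_{\dim O_C(\eta)<\dim O_C(\theta)}v\Z[v]\,L_C(\eta).
\end{equation}

After half a Tate twist, $I$ and $\Phi$ preserve weights; for $I$ this holds because its two versions agree. So $I$ induces the identity on $\cM$. The functor $\Phi$ induces an operator $U=U_{C,\alpha}$, which commutes with bar by hard Lefschetz.

\begin{proposition}\label{p:relations}
Let $\alpha$ be simple for $C$, let $s=s_\alpha$, and let $\theta\in\cJ$.
\begin{enumerate}
\item[(a)] If $\alpha$ is not even, and is complex or outside $R$, then $S_{sC}(\theta)=S_C(\theta)$.
\item[(b)] If $\alpha$ is odd and imaginary, then $S_C(s\theta)=S_{sC}(\theta)+vS_C(\theta)$.
\item[(c)] If $\alpha$ is even, then
\[
US_C(\theta)=\begin{cases}
S_C(s\theta s)-vS_C(\theta)&\alpha\text{ complex},\ \theta\alpha\in C,\\
S_C(s\theta s)-v^{-1}S_C(\theta)&\alpha\text{ complex},\ \theta\alpha\notin C,\\
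-(v+v^{-1})S_C(\theta)&\alpha\text{ imaginary},\\
0&\alpha\text{ real}.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We compute on $Y$ and extend by zero. The skyscraper in the sequence of Lemma \ref{l:moves}(b) has weight $-1$, so on $Y$ we have
\[
S_C(\theta^+)=L_C(\theta^+)+vS_C(\theta).
\]
Parts (a) and (b) now follow from Lemma \ref{l:moves}(a) and (c).

In (c), $U$ multiplies a module that is constant along the fibres by the class $-(v+v^{-1})$ of the cohomology of $\mathbb P^1$. This gives the third line, since an even imaginary root is compact. In case (ii), $U$ takes the skyscraper $S_C(\theta)$ to $L_C(\theta^+)$, which is constant along the fibres. Together with the displayed identity this gives the first two lines. If $\alpha$ is real, $\tau$ has no monodromy invariants, because by Lemma \ref{l:parity} the poles carry no parameter. Hence $H^*_c(\C^\times,\tau)=0$, which is the last line.
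\end{proof}

\section{Duality}\label{s:duality}

Primes will refer to a second group.

\begin{theorem}\label{t:criterion}
Let $\tG'$ be an admissible cover of a real reductive linear group whose root system is identified with $R$. Suppose that $\lambda'(\alpha)-\lambda(\alpha)\in\Z$ for all $\alpha\in R$, and that $\lambda'(\alpha)$ and $\lambda(\alpha)$ have the same sign. Let $\gamma$ and $\gamma'$ be genuine parameters for $C_0$ and $C_0\cap R$ whose involutions are negatives of one another on $R$. Then the blocks containing $\gamma$ and $\gamma'$ are dual.
\end{theorem}

By Lemma \ref{l:rational} we may assume that $\lambda$ is rational on $Q$. Let $\Theta$ and $\Theta'$ be the classes of the two involutions. The moves \eqref{e:class} commute with negation, so there is a bijection $\theta\mapsto\theta'$ from $\Theta$ to $\Theta'$ with $\theta'=-\theta$ on $R$. For each chamber $C$, the set $C'=C\cap R$ is a chamber for $G'$.

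Let $\cM^*$ be the $\Z[v,v^{-1}]$-linear dual of $\cM$, with the bar involution that fixes the basis dual to the irreducible modules. Let $\{f_C(\theta)\}$ be the basis dual to $\{S_C(\theta)\}$. Transposing Proposition \ref{p:relations}(a) and (b), the latter for both $C$ and $sC$, gives respectively
\begin{equation}\label{e:transpose}
f_C(\theta)=f_{sC}(\theta),\qquad f_C(\theta)=f_{sC}(s\theta)-vf_C(s\theta).
\end{equation}
The matrix in part (c) is symmetric, so $U^t$ acts on the $f_C(\theta)$ by the same four formulas. Thus the span $\cM^*_\Theta$ of the $f_C(\theta)$ with $\theta\in\Theta$ is independent of $C$, and is stable under every $U^t$.

\begin{lemma}\label{l:generate}
For any class $\Theta\subset\cJ$, the module $\cM^*_\Theta$ is spanned by the elements $U_1^t\cdots U_k^tf_C(\theta)$, where $\theta\in\Theta$, the orbit $O_C(\theta)$ is open, and the $U_i$ are operators $U_{C_i,\alpha_i}$. These elements are fixed by bar.
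\end{lemma}

\begin{proof}
If $O_C(\theta)$ is not open, it has an ascent $\alpha$. Then one of the formulas \eqref{e:transpose}, or else $f_C(\theta)=(U^t+v^{-1})f_C(s\theta s)$, expresses $f_C(\theta)$ in terms of larger orbits. Descending induction gives the first claim. If $O_C(\theta)$ is open, $L_C(\theta)$ occurs in no other standard module for $C$. So $f_C(\theta)$ belongs to the basis dual to the irreducible modules, and is fixed by bar.
\end{proof}

\begin{lemma}\label{l:clean}
If $\theta\in\Theta$ and $O_C(\theta)$ is open, then $S'_{C'}(\theta')$ is irreducible.
\end{lemma}

\begin{proof}
On the open orbit every root of $C\cap\theta C$ is compact imaginary, hence even. So every $\alpha\in C'$ with $\theta'\alpha\notin C'$ is even and real for $\theta'$. Consequently $\rho_{C'}+\theta'\rho_{C'}$ is dominant. It defines a $\sigma'$-stable parabolic subalgebra $\mathfrak q$ whose Levi factor $\mathfrak l$ has exactly these real roots and their negatives as its roots.

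The Borel subalgebras contained in $K'$-conjugates of $\mathfrak q$ form a closed set, in which $O'_{C'}(\theta')$ is the open orbit. Any other orbit in this set comes from a Cartan subalgebra of $\mathfrak l$ which is not maximally split. It therefore has a noncompact imaginary root in $\mathfrak l$. That root is even, so the orbit carries no parameter, by Lemma \ref{l:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Put $\eps_C(\theta)=(-1)^{\dim O'_{C'}(\theta')}$, and define
\[
\Psi_C:\cM^*_\Theta\to\cM',\qquad \Psi_Cf_C(\theta)=\eps_C(\theta)\,S'_{C'}(\theta').
\]

We first check that $\Psi_C$ is independent of $C$ up to sign. Crossing a wall outside $R$ changes nothing. If $\alpha$ is odd and simple for $C$, it is simple for $C'$, and we claim that $\Psi_{sC}=-\Psi_C$. When $\alpha$ is complex for $\theta$, the vectors $f$ and $S'$ are unchanged and $\eps$ changes sign. When $\alpha$ is imaginary for $\theta$, put $\eta=s\theta$. Then $\alpha$ is imaginary for $\eta'$, and $\eps_{sC}(\eta)=\eps_C(\eta)=-\eps_C(\theta)$ by Lemma \ref{l:moves}(b) and (c). By \eqref{e:transpose} and Proposition \ref{p:relations}(b) for $G'$,
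\begin{align*}
\Psi_Cf_{sC}(\eta)&=\eps_C(\theta)\bigl(S'_{C'}(s\eta')-vS'_{C'}(\eta')\bigr)\\
&=\eps_C(\theta)\,S'_{sC'}(\eta')=-\Psi_{sC}f_{sC}(\eta).
\end{align*}
The same holds with $C$ and $sC$ exchanged. Since $f_C(\theta)=f_{sC}(\eta)-vf_C(\eta)$, this proves the claim.

Next let $\alpha$ be even and simple for $C$. Negation exchanges the first two cases of Proposition \ref{p:relations}(c), and also the last two. In the first two cases $\eps_C(s\theta s)=-\eps_C(\theta)$. Hence
\[
\Psi_C\,U^t=-(U'+v+v^{-1})\,\Psi_C .
\]
The operator $U'+v+v^{-1}$ commutes with bar. So by Lemma \ref{l:clean}, the map $\Psi=\Psi_{C_0}$ sends each element listed in Lemma \ref{l:generate} to an element fixed by bar. Therefore $\Psi$ commutes with bar.

Now take $C=C_0$ and drop it from the notation. Write $S(\eta)=\sum_\theta m_v(\theta,\eta)L(\theta)$, so that the basis dual to the $L(\theta)$ is
\[
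g(\theta)=\sum_\eta m_v(\theta,\eta)f(\eta).
\]
Call an element of $\cM^*$ or $\cM'$ \emph{small} if its coefficients lie in $v\Z[v]$. By \eqref{e:triangular} it makes no difference which of the two bases is used, so a small element fixed by bar is zero.

By Lemma \ref{l:generate}, $\cM^*$ is the direct sum of bar-stable submodules, one for each class. For $\theta\in\Theta$, the components of $g(\theta)$ in the other classes are small and fixed by bar, so they vanish. Thus classes are unions of blocks, for $\tG$ and equally for $\tG'$. Likewise $\Psi g(\theta)-\eps(\theta)L'(\theta')$ is small and fixed by bar. Hence
\[
L'(\theta')=\sum_{\eta\in\Theta}\eps(\theta)\eps(\eta)\,m_v(\theta,\eta)\,S'(\eta').
\]
At $v=1$ this reads $M'(\eta',\theta')=\eps(\theta)\eps(\eta)\,m(\theta,\eta)$. By Lemma \ref{l:blocks} the bijection $\theta\mapsto\theta'$ takes blocks to blocks, and corresponding blocks are dual.
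\end{proof}

\section{Construction of the dual group}\label{s:dualgroup}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\gamma$ be any parameter in $\cB$, with involution $\theta$. We construct the data required by Theorem \ref{t:criterion}. Let $Q'$ be the lattice spanned by $R$, and put $\h'=\C\otimes Q'$, $\lambda'=\lambda|_{\h'}$ and $\theta'=-\theta|_{\h'}$. The character $e(\beta)=e^{2\pi i\lambda(\beta)}$ of $Q'$ takes values in $\{\pm1\}$. So \eqref{e:parity} is insensitive to the sign of $\theta$:
\begin{equation}\label{e:dualparity}
e(\alpha+\theta'\alpha)=(-1)^{(\alpha,\theta'\alpha)}\qquad(\alpha\in R).
\end{equation}

We use the Frenkel--Kac--Segal description of the semisimple Lie algebra with root system $R$ \cite[Chapter 6]{FLM}. Let $\cA=\bigoplus_{\beta\in Q'}\cA_\beta$ be the algebra generated by invertible elements $x_i$, one for each simple root $\alpha_i$ of $R$, subject to $x_ix_j=(-1)^{(\alpha_i,\alpha_j)}x_jx_i$. Each $\cA_\beta$ is a line, and $ab=(-1)^{(\alpha,\beta)}ba$ for $a\in\cA_\alpha$ and $b\in\cA_\beta$. The Lie algebra is
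\[
\g'=\h'\oplus\bigoplus_{\alpha\in R}\cA_\alpha .
\]
Here $\cA_\alpha$ is the $\alpha$ root space. The bracket $[a,b]$ is $ab$ if $\alpha+\beta\in R$, is $(ab)\alpha\in\h'$ if $\alpha+\beta=0$, and is zero otherwise.

Sending each $x_i$ to a nonzero element of $\cA_{\theta'\alpha_i}$ defines an automorphism $\sigma'$ of $\cA$. Together with $\theta'$, it gives an automorphism of $\g'$. It acts on the lines $\cA_\beta$ with $\theta'\beta=\beta$ through a character of $(Q')^{\theta'}$. After twisting $\sigma'$ by a character of $Q'$, we may assume that this character is $e$. Let $\alpha\in R$ and $0\ne a\in\cA_\alpha$, and write $(\sigma')^2a=ca$. Then
\[
e(\alpha+\theta'\alpha)\,a\,\sigma'(a)=\sigma'\bigl(a\,\sigma'(a)\bigr)=c\,\sigma'(a)\,a=c\,(-1)^{(\alpha,\theta'\alpha)}a\,\sigma'(a).
\]
By \eqref{e:dualparity} we get $c=1$, so $\sigma'$ is an involution. (This sign governs the order of lifted automorphisms in \cite{Le} as well.)

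Let $G'$ be the real form, with Cartan involution $\sigma'$, of the simply connected group with Lie algebra $\g'$. By \cite[Section 1]{Ad}, a real form of a simply connected simple group which has a long real or noncompact imaginary root has a two-fold cover that is nonlinear over the $\SL(2,\R)$ of every such root. Take these covers on the simple factors of $G'$ which have such roots, take trivial covers on the others, and amalgamate the kernels. The result is an admissible cover $\tG'$.

After conjugating by $K'$ we may assume that $\h'$ belongs to a Cartan subgroup $T'A'$. By construction an imaginary root $\alpha$ is compact exactly when $e(\alpha)=1$. So Lemma \ref{l:exp} and \eqref{e:dualparity} show that $\kappa=e$ on the generators in Lemma \ref{l:lattice}, and hence on all of $(Q')^{\theta'}$. By simple connectivity, $2\pi i(Q')^{\theta'}$ is the kernel of the exponential map of $(T')^0$. Since $\rho_{C_0\cap R}$ is integral, it follows that $\lambda'-\rho_{C_0\cap R}$ is the differential of a genuine character of the inverse image of $(T')^0$. Any irreducible representation of $\wt{T'}$ containing this character defines a genuine parameter $\gamma'$ for $C_0\cap R$, with involution $\theta'$. Theorem \ref{t:criterion} shows that its block is dual to $\cB$.
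\end{proof}

\begin{remark}
The pair of genuine regular characters obtained by lifting in \cite[Section 9]{AT} has opposite involutions on $R$, and infinitesimal characters that agree on $R$. So Theorem \ref{t:criterion} also gives the duality for that pair, and no minimality assumption on $\gamma$ is needed.
\end{remark}

\section{An example}

Let $G=\SL(3,\R)$ and $\lambda=\rho/2$. The simple roots $\alpha_1,\alpha_2$ are odd and their sum is even. The principal series has involution $-1$, whose class is $\{-1,-s_1,-s_2\}$. The dual class is $\{1,s_1,s_2\}$. For $\theta'=1$ both simple roots are noncompact, so $G'=\mathrm{SU}(2,1)$ and $L'(1)$ is a discrete series representation. Lemma \ref{l:moves}(b) gives $[L'(s_i)]=[S'(s_i)]-[S'(1)]$ for $i=1,2$. By duality $S(-s_1)$ and $S(-s_2)$ are irreducible, and
\[
[S(-1)]=[L(-1)]+[L(-s_1)]+[L(-s_2)].
\]

\end{document}
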